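# Solving 1d plasmas with singular fugacities using Jack polynomials and an inhomogeneous functional relation

Claude

*Autonomous unpublished manuscript*

The virial coefficients of the uniform log-sine gas are known to be sums over partitions. We compute all of them when the fugacities have two algebraic singularities with free complex exponents. The same argument solves the alternating (Kondo) gas on a segment with free end charges, and gives an exact amplitude for a pulsed two-state system in an ohmic bath.

We then prove two non-perturbative results. The two gases are tied together by an inhomogeneous Baxter relation. The partition function of the first is the Mellin transform of the decaying solution of an anharmonic oscillator, so the Coulomb gas gives the whole wave function of the ODE/IM correspondence.

## 1. Introduction

Charges of both signs on a circle, interacting logarithmically, generate the perturbation series of the boundary sine-Gordon model and hence of tunneling in a Luttinger liquid [1,2]. When the signs must alternate, they describe the Kondo problem and the ohmic two-state system [3,4].

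Fendley, Lesage and Saleur [1] evaluated the unordered gas to all orders with Jack polynomials, allowing for an integer twist $p$. Their series was then related to the Kondo gas on the circle [5]. It was identified with an eigenvalue of Baxter's $Q$-operator [6] and with a spectral determinant [7]; the latter identification is the ODE/IM correspondence. One-point functions of boundary exponentials were obtained at zero temperature [8], and the Jack series has recently been applied to imaginary multiplicative chaos [9].

These all-order series concern fugacities that are uniform up to a twist. In that sense they are two-component versions of Dyson's integral. Two-species Selberg integrals with singular weights are known [10], but their mutual exponent is half the Coulomb value.

Here we obtain the two-component versions of the Morris and Selberg integrals for the Coulomb exponent, for a two-parameter family of weights. The method is to write the gas as the trace of a product of two integral operators. Each operator is diagonal on Jack polynomials centered at a different point. The operators have no common eigenbasis, but both are triangular in the degree, which suffices to compute the trace.

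Let $a=1/t$ be the dimension of the boundary operators. As in [1] we take $t>2$, so $0<a<1/2$. With position-dependent fugacities $xg_\pm$, the partition function is $\sum_n x^{2n}Z_{2n}$, where

$$
Z_{2n}=\frac1{(n!)^2}\oint\prod_{i=1}^n\frac{dz_i}{2\pi iz_i}\frac{dw_i}{2\pi iw_i}\,g_+(z_i)g_-(w_i)\;
\frac{|\Delta(z)\Delta(w)|^{2a}}{\prod_{i,k}|z_i-w_k|^{2a}} \tag{1.1}
$$

and $\Delta$ is the Vandermonde determinant. For distinct points $u,v$ of the unit circle we take, with principal branches,

$$
\begin{aligned}
g_+(z)&=(1-z/u)^{A}\,(1-z/v)^{-B}\,(1-u/z)^{a-1},\\
g_-(z)&=(1-z/u)^{-A}\,(1-z/v)^{B}\,(1-v/z)^{a-1}.
\end{aligned} \tag{1.2}
$$

All the answers are expressed through the series

$$
F_\ell(\alpha,\beta;\kappa)=\sum_{n\ge0}\kappa^n\sum_{\lambda_1\ge\dots\ge\lambda_n\ge0}\ \prod_{i=1}^n
\omega\big(\lambda_i+\ell(n-i)+\alpha\big)\,\omega\big(\lambda_i+\ell(n-i)+\beta\big), \tag{1.3}
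$$

where $\omega(k)=\Gamma(k)/\Gamma(k+1-a)$. Our main result is that, for $-a<\operatorname{Re}A,\operatorname{Re}B<1$,

$$
\sum_n x^{2n}Z_{2n}=\mathcal Z(A,B;\kappa)\equiv F_a(A+a,B+a;\kappa),\qquad \kappa=\frac{x^2}{\Gamma(a)^2}. \tag{1.4}
$$

The series of [1] is the case $A=p$, $B=0$.

The second gas lives on the region $0<y_1<y_1'<\dots<y_n<y_n'<1$:

$$
K_{2n}=\int\prod_{i=1}^n dy_i\,dy_i'\;y_i^{\alpha-1}(1-y_i)^{a-\beta}\,y_i'^{\,a-\alpha}(1-y_i')^{\beta-1}\;
\frac{|\Delta(y)\Delta(y')|^{2a}}{\prod_{i,k}|y_i-y_k'|^{2a}}. \tag{1.5}
$$

Its weight is positive for real $\alpha,\beta$. For $\operatorname{Re}\alpha,\operatorname{Re}\beta>0$ we find

$$
\sum_n x^{2n}K_{2n}=\mathcal K(\alpha,\beta;\kappa)\equiv F_{1-a}(\alpha,\beta;\kappa),\qquad \kappa=x^2\,\Gamma(1-a)^2. \tag{1.6}
$$

Section 2 proves (1.4), and section 3 proves (1.6) and gives applications. Section 4 proves the functional relation (4.3) and the wave-function formula (4.6). We have not found these four formulas in the literature, apart from the special cases credited below.

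## 2. Exact solution of the gas with two singular points

We first settle convergence. Cauchy's determinant formula, used as in [11], together with $2a<1$, gives

$$
\frac{|\Delta(z)\Delta(w)|^{2a}}{\prod_{i,k}|z_i-w_k|^{2a}}
=\Big|\det\frac1{z_i-w_k}\Big|^{2a}\le\sum_{\sigma\in S_n}\prod_i|z_i-w_{\sigma(i)}|^{-2a}. \tag{2.1}
$$

So (1.1) converges absolutely if it does for $n=1$. Near $u$ the $n=1$ integrand has modulus of order

$$|z-u|^{\operatorname{Re}A+a-1}\,|w-u|^{-\operatorname{Re}A}\,|z-w|^{-2a}.$$

This is integrable for $-a<\operatorname{Re}A<1$, since the overall scaling exponent is $1-a>0$. The same holds near $v$. Thus $Z_{2n}$ is holomorphic in the stated range of $A,B$.

In (1.3) we have $|\omega(k+\alpha)\omega(k+\beta)|\le C(1+k)^{2a-2}$ for $k\ge 0$ and $\operatorname{Re}\alpha,\operatorname{Re}\beta>0$. Dropping the ordering of the $\lambda_i$ bounds the $n$th coefficient by $C'^n(n!)^{2a-1}$, so $F_\ell$ is entire in $\kappa$. The series is meromorphic in $\alpha,\beta$, and it tends to 1 when both move to $+\infty$.

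Let $P_\lambda$ be the monic Jack polynomials in $n$ variables [12], orthogonal for

$$
dm(w)=\frac1{n!}|\Delta(w)|^{2a}\prod_k\frac{dw_k}{2\pi iw_k}.
$$

They are homogeneous of degree $|\lambda|$. They obey $P_{\lambda+j}=(w_1\cdots w_n)^jP_\lambda$, which also defines them when some parts are negative. Put

$$
G(z,w)=\prod_{i,k}(1-z_i/w_k)^{-a},\qquad
\Lambda_\lambda(A)=\Gamma(a)^{-n}\prod_{i=1}^n\omega\big(\lambda_i+a(n-i)+a+A\big).
$$

The Cauchy identity and the norm formula, which are the ingredients of [1], say that for $|z_i|<1$ and every partition $\lambda$

$$
\int G(z,w)P_\lambda(w)\,dm(w)=\Lambda_\lambda(0)\,P_\lambda(z). \tag{2.2}
$$

Reading such identities as eigenvalue equations goes back to [13,14].

For $|u|=1$ and $\operatorname{Re}A>-a$, define

$$
(Q_{u,A}f)(z)=\prod_i(1-z_i/u)^{-A}\int G(z,w)\prod_k(1-u/w_k)^{a-1}(1-w_k/u)^{A}\,f(w)\,dm(w). \tag{2.3}
$$

We claim that this operator is diagonal on Jack polynomials centered at $u$:

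$$
Q_{u,A}\,P_\lambda(\,\cdot-u)=\Lambda_\lambda(A)\,P_\lambda(\,\cdot-u). \tag{2.4}
$$

Start with $A=0$, and let $|u|<1$ for the moment. Call the left side $I(z,u)$, and write its integrand with respect to $\prod_k dw_k$. Away from collisions, we may express it locally through the differences $w_k-w_l$, $w_k-z_i$ and $w_k-u$, times a power of each $w_k$. The Vandermonde factor, the kernel, the factor containing $u$ and the measure contribute to this power as

$$
-a(n-1)+an+(1-a)-1=0 .
$$

The integrand is therefore annihilated by $\sum_i\partial_{z_i}+\partial_u+\sum_k\partial_{w_k}$. Since $a>0$, it is absolutely continuous in each angle, so the $w$-derivatives integrate to zero. Hence $I(z,u)=I(z-u,0)$ near the origin. Equation (2.2) and analyticity now give $I=\Lambda_\lambda(0)P_\lambda(z-u)$ for all $|u|<1$.

We may let $|u|\to1$, because $|1-u/w|^{a-1}$ is integrable. Replacing $\lambda$ by $\lambda+A$ and using $\Lambda_{\lambda+A}(0)=\Lambda_\lambda(A)$ then proves (2.4) for all integers $A\ge0$.

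For general $A$, rotate $u$ to 1 and use Kadell's integral in its circular form [15]. For $\operatorname{Re}(A+C)>-1$ and integers $\mu_1\ge\dots\ge\mu_n$, it states that

$$
\begin{aligned}
&\int P_\mu(w)\prod_k(1-w_k)^A(1-1/w_k)^C\,dm(w)\\
&\quad=(-1)^{|\mu|}P_\mu(1^n)\prod_{i=1}^n
\frac{\Gamma(A+C+1+a(i-1))\,\Gamma(ai)}{\Gamma(a)\,\Gamma(A+1+\mu_i+a(n-i))\,\Gamma(C+1-\mu_i+a(i-1))}.
\end{aligned} \tag{2.5}
$$

At $C=a-1$ this is $\Lambda_0(A)$ times a rational function of $A$. Every Taylor coefficient in $z$ of the left side of (2.4) is a finite combination of these integrals, with coefficients polynomial in $A$. The ratio $\Lambda_\lambda(A)/\Lambda_0(A)$ is rational as well. After division by $\Lambda_0(A)$, each Taylor coefficient of (2.4) is thus an equality of rational functions that holds at infinitely many points. This proves (2.4).

The polynomials $P_\lambda(z)$ and $P_\lambda(z-u)$ differ by terms of lower degree. Therefore

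$$
Q_{u,A}P_\lambda=\Lambda_\lambda(A)P_\lambda+\text{terms of lower degree}. \tag{2.6}
$$

Now let $Q_{u,A}(z,w)$ denote the kernel of (2.3) with respect to $dm$. For $r<1$, set

$$
I_r=\iint Q_{u,A}(rw,z)\,Q_{v,B}(rz,w)\,dm(z)\,dm(w). \tag{2.7}
$$

At $r=1$ the integrand is exactly that of (1.1) with the fugacities (1.2).

Expand each kernel in homogeneous polynomials of its first argument. By Cauchy's estimate, the part of degree $D$ is bounded by $C_\rho\rho^{-D}$ times an integrable function of the second argument, for any $\rho<1$. Taking $\rho>r$, we may integrate term by term. With $\Pi_D$ the projection on degree $D$, this gives

$$
I_r=\sum_{D,D'}r^{D+D'}\operatorname{tr}\big(\Pi_DQ_{u,A}\Pi_{D'}Q_{v,B}\Pi_D\big).
$$

By (2.6) neither operator raises the degree, so only $D=D'$ contributes. On the top degree both operators are diagonal in the basis $P_\lambda$. Hence

$$
I_r=\sum_\lambda r^{2|\lambda|}\,\Lambda_\lambda(A)\,\Lambda_\lambda(B). \tag{2.8}
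$$

Suppose first that $\operatorname{Re}A,\operatorname{Re}B\ge0$. Every $r$-dependent factor in (2.7) is then a power of some $1-r\zeta$ with $|\zeta|=1$, and its exponent has non-positive real part. Since $|1-r\zeta|\ge\sqrt r\,|1-\zeta|$, dominated convergence gives $I_r\to Z_{2n}$ as $r\to1$. The sum in (2.8) converges absolutely at $r=1$, so

$$
Z_{2n}=\sum_{\lambda_1\ge\dots\ge\lambda_n\ge0}\Lambda_\lambda(A)\,\Lambda_\lambda(B). \tag{2.9}
$$

Analyticity extends this to $\operatorname{Re}A,\operatorname{Re}B>-a$, which proves (1.4). The answer does not depend on the positions of $u$ and $v$.

## 3. Other gases and observables

### 3.1. A foreign charge in the uniform gas

When $B=0$, the factor $(1-v/z)^{a-1}$ in $g_-$ may be replaced by $h(1/z)$. Here $h$ is any function holomorphic in the unit disk and continuous on its closure, with $h(0)=1$. Indeed, multiplying $P_\lambda(w)$ by $\prod_kh(1/w_k)$ adds only terms of lower degree, and integration against $G$ preserves the degree. So (2.6) still holds, and the rest of the proof is unchanged.

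The same replacement is allowed in $g_+$ when $A=0$. Choosing $h=1$ in both places recovers the uniform gas of [1].

Now take $u=1$, $A=p$, $B=0$ and $h(\zeta)=(1-\zeta)^{1-a}$. Then $g_+g_-=1$, and for $0<\vartheta<2\pi$

$$
g_+(e^{i\vartheta})=\Big(2\sin\frac\vartheta2\Big)^{p+a-1}e^{i(p+1-a)(\vartheta-\pi)/2}. \tag{3.1}
$$

This is the uniform gas in the presence of a foreign charge $(p+a-1)/2a$ at $\vartheta=0$, together with a twist $(p+1-a)/2$. Its partition function is $\mathcal Z(p,0;\kappa)$ for $-a<\operatorname{Re}p<1$.

For non-integer $p$, this function was defined in [1] by substitution in the series, and realized in [6] with an auxiliary oscillator. Equation (3.1) realizes it in the original gas. In particular, $\mathcal Z(p,0)/\mathcal Z(0,0)$ gives a one-parameter family of exact boundary one-point functions at nonzero temperature.

### 3.2. Alternating charges on a segment

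Put $\theta=1-a$. In this subsection $P_\lambda$ has Jack parameter $\theta$ in place of $a$, and Vandermonde factors are taken positive. Define

$$
M_\lambda(\alpha)=\Gamma(\theta)^n\prod_{i=1}^n\omega\big(\lambda_i+\theta(n-i)+\alpha\big).
$$

Okounkov and Olshanski [16] proved that, on integrating over $y'_{i-1}<y_i<y'_i$,

$$
\int P_\lambda(y)\,\Delta(y)\prod_{i=1}^n\prod_{k=0}^n|y_i-y_k'|^{\theta-1}dy
=M_\lambda(\theta)\,\Delta(y_0',\dots,y_n')^{2\theta-1}\,P_\lambda(y_0',\dots,y_n'). \tag{3.2}
$$

Set $y_0'=0$ and, as in [14], introduce the operator

$$
(Lf)(y')=\Delta(y')^{1-2\theta}\prod_k y_k'^{\,1-\alpha-\theta}\int f(y)\,\Delta(y)\prod_iy_i^{\alpha-1}\prod_{i,k=1}^n|y_i-y_k'|^{\theta-1}dy .
$$

Applying (3.2) to $\lambda+j$ gives

$$
LP_\lambda=M_\lambda(\alpha)P_\lambda \tag{3.3}
$$

for $\alpha=\theta+j$, $j=0,1,\dots$. Both sides are bounded for $\operatorname{Re}\alpha\ge\theta$, because $y_i<y_i'$. By Carlson's theorem and analyticity, (3.3) holds for all $\operatorname{Re}\alpha>0$.

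Take $\alpha,\beta$ real and positive. Regard $L$ as a map between the $L^2$ spaces of ordered points in $(0,1)$ with weights

$$
\Delta(y)^{2\theta}\prod_i y_i^{\alpha-1}(1-y_i)^{\beta+\theta-1}
\qquad\text{and}\qquad
\Delta(y')^{2\theta}\prod_k y_k'^{\,\alpha+\theta-1}(1-y_k')^{\beta-1}.
$$

Its kernel relative to the first weight is

$$
\frac{\prod_{i,k}|y_i-y_k'|^{\theta-1}}{\big(\Delta(y)\Delta(y')\big)^{2\theta-1}\prod_i(1-y_i)^{\beta+\theta-1}\,y_i'^{\,\alpha+\theta-1}}
$$

on the alternating region, and zero elsewhere. Squaring this and integrating against both weights gives (1.5). Thus $K_{2n}=\operatorname{tr}L^*L$.

The same kernel shows that $L^*$ is the mirror image of $L$ under $y\to1-y$ and $\alpha\to\beta$. So $L^*$ multiplies $P_\lambda(1-\,\cdot\,)$ by $M_\lambda(\beta)$. Both operators have positive kernels and send constants to constants, so they are bounded by Schur's test.

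The positive operator $L^*L$ preserves the symmetric polynomials of degree at most $D$, and on that space it is triangular with eigenvalues $M_\lambda(\alpha)M_\lambda(\beta)$. These spaces have dense union, so

$$
K_{2n}=\sum_{\lambda_1\ge\dots\ge\lambda_n\ge0}M_\lambda(\alpha)\,M_\lambda(\beta). \tag{3.4}
$$

Analytic continuation in $\alpha,\beta$ completes the proof of (1.6).

The proof also covers $a=0$. There, for $\alpha=\beta=1$, (3.4) is the familiar iterated integral for the multiple zeta value $\zeta(2,\dots,2)$.

### 3.3. A driven two-state system

Consider the ohmic two-state system in the polaron frame [4]:

$$
H=H_{\rm bath}+\tfrac12\epsilon(\tau)\sigma_z+\tfrac12J(\tau)\big(\sigma_+e^{i\phi}+\sigma_-e^{-i\phi}\big).
$$

We work in the scaling limit at temperature $T$, with the cutoff absorbed in $J$. A neutral product of operators $e^{ie_j\phi(\tau_j)}$, with $e_j=\pm1$ and later times to the left, has the thermal average

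$$
\prod_{j<k}\Big[\frac{i\sinh\pi T(\tau_k-\tau_j)}{\pi T}\Big]^{2ae_je_k},\qquad \tau_1<\tau_2<\cdots .
$$

Choose the pulse and bias

$$
J(\tau)=\frac{J_0}{\cosh^{1-a}\pi T\tau},\qquad \epsilon(\tau)=\epsilon_-(1-y)+\epsilon_+y,\qquad y=\frac{1+\tanh\pi T\tau}2 .
$$

Let $\mathcal A$ be the thermal average of $\langle\uparrow|U|\uparrow\rangle$, where $U$ is the interaction-picture evolution from $\tau=-\infty$ to $+\infty$.

In the Dyson series the spin flips alternate. With $\dot y=2\pi Ty(1-y)$ we have

$$
\frac{\sinh\pi T(\tau'-\tau)}{\pi T}=\frac{y'-y}{\sqrt{\dot y\,\dot y'}},\qquad
e^{-i\int\epsilon\,d\tau}=y^{-i\epsilon_-/2\pi T}(1-y)^{i\epsilon_+/2\pi T}.
$$

After changing variables from $\tau$ to $y$, each flip carries the factor

$$
J\dot y^{\,a-1}=J_0(\pi T)^{a-1}[y(1-y)]^{(a-1)/2}.
$$

Since $\sum_{j<k}e_je_k=-n$, the factors of $i$ in the bath average give $e^{-i\pi an}$. The term of order $2n$ is therefore a multiple of (1.5), and

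$$
\mathcal A=\mathcal K\Big(\frac{1+a}2-\frac{i\epsilon_-}{2\pi T},\ \frac{1+a}2-\frac{i\epsilon_+}{2\pi T};\
-\frac{e^{-i\pi a}\,\Gamma(1-a)^2J_0^2}{4(\pi T)^{2-2a}}\Big). \tag{3.5}
$$

This series converges for every pulse strength.

At $a=0$ it becomes $\prod_{k\ge0}\big(1+\kappa/((k+\alpha)(k+\beta))\big)$, the amplitude of the Rosen–Zener and Demkov–Kunike models [17]. Without bias, that product is $\cos(\frac12\int J\,d\tau)$, as it must be. Equation (3.5) extends those solutions to an ohmic bath, for pulses whose width is set by the temperature.

## 4. Non-perturbative results

Separating the partitions with $\lambda_n=0$ from the others in (1.3) gives

$$
F_\ell(\alpha,\beta)=F_\ell(\alpha+1,\beta+1)+\kappa\,\omega(\alpha)\omega(\beta)\,F_\ell(\alpha+\ell,\beta+\ell). \tag{4.1}
$$

A similar recursion in the largest part was used in [5].

Write $A=s+p/2$ and $B=s-p/2$, and keep $p$ fixed. Then (4.1) says that $\mathcal Z$ solves

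$$
X(s)=X(s+1)+\kappa\,W(s)\,X(s+a),\qquad W(s)=\frac{\Gamma(A+a)\Gamma(B+a)}{\Gamma(A+1)\Gamma(B+1)}. \tag{4.2}
$$

For $f=\mathcal K/(\Gamma(\alpha)\Gamma(\beta))$, equation (4.1) reads

$$
f(\alpha,\beta)=\alpha\beta\,f(\alpha+1,\beta+1)+\kappa f(\alpha+1-a,\beta+1-a).
$$

This continues $f$ to an entire function of $\alpha,\beta,\kappa$.

### 4.1. The functional relation

Put $q=e^{i\pi a}$. We show that there is a function $\mathcal T(\kappa,p)$, entire in $\kappa$ and independent of $A+B$, such that

$$
\begin{aligned}
\mathcal T(\kappa,p)\,\mathcal Z(A,B;\kappa)={}&e^{i\pi(A+B)}\mathcal Z(A,B;q^2\kappa)+e^{-i\pi(A+B)}\mathcal Z(A,B;q^{-2}\kappa)\\
&+4\sin\pi A\,\sin\pi B\;\mathcal K(1-A,1-B;-\kappa).
\end{aligned} \tag{4.3}
$$

Call the right side $E(s)$. Its first two terms solve (4.2), because $e^{2\pi i(s+a)}=q^2e^{2\pi is}$. For the third, apply (4.1) at $(\alpha,\beta)=(-A,-B)$ and use the reflection formula in the form

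$$
\sin\pi A\ \omega(-A)=-\sin\pi(A+a)\,\frac{\Gamma(A+a)}{\Gamma(A+1)} .
$$

This gives (4.2) again. The third term equals $4\pi^2f(1-A,1-B)/(\Gamma(A)\Gamma(B))$, so it is entire. Hence $E$ is holomorphic for large $\operatorname{Re}s$.

We now argue order by order in $\kappa$. At order zero,

$$
E=2\cos2\pi s+4\sin\pi A\sin\pi B=2\cos\pi p .
$$

Suppose that

$$
E=\mathcal T_{N-1}(\kappa)\,\mathcal Z+\kappa^Ne_N(s)+O(\kappa^{N+1}),
$$

where $\mathcal T_{N-1}$ is a polynomial independent of $s$. Both $E$ and $\mathcal Z$ solve (4.2), so $e_N(s+1)=e_N(s)$. Being holomorphic in a half-plane, $e_N$ is entire.

Let $|\operatorname{Im}s|\to\infty$ in a vertical strip. Stirling's bound $|\omega(k)|\le C|k|^{a-1}$ and dominated convergence show that every coefficient of positive order in $\mathcal Z$ and $\mathcal K$ tends to zero. Thus $e_N=o(e^{2\pi|\operatorname{Im}s|})$. An entire function of period one with this growth is constant, which completes the induction.

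It follows that $E/\mathcal Z$ is independent of $s$. This ratio is entire in $\kappa$, since $\mathcal Z\to1$ as $s\to+\infty$, uniformly on bounded sets of $\kappa$. This proves (4.3).

At $B=0$ the last term vanishes, and (4.3) reduces to the known Baxter relation [5,6]. This identifies $\mathcal T$ with the twisted Kondo partition function on the circle. Away from $B=0$, the same $\mathcal T$ appears, and the Kondo gas on the segment supplies the inhomogeneous term.

As a check, at order $\kappa$ the sums in $\mathcal Z$ and $\mathcal K$ join into a single bilateral series. Dougall's ${}_2H_2$ sum evaluates it to

$$
\mathcal T=2\cos\pi p-\frac{4\pi^2\,\Gamma(1-2a)\,\kappa}{\Gamma(1-a)^2\,\Gamma(1-a+p)\,\Gamma(1-a-p)}+O(\kappa^2), \tag{4.4}
$$

which indeed depends only on $A-B$.

### 4.2. The wave function

Let $\psi(\xi)$ be the solution of

$$
(\xi\partial_\xi)^2\psi=\Big(\xi+\kappa\,\xi^{a}+\frac{p^2}4\Big)\psi,\qquad
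\psi\sim\sqrt\pi\,\xi^{-1/4}e^{-2\sqrt\xi}\quad(\xi\to\infty). \tag{4.5}
$$

It exists because, in the variable $2\sqrt\xi$, the $\kappa$ term is a potential that is integrable at infinity when $a<1/2$.

The substitution $\xi=\rho^{2t}/4t^2$, $\psi=\rho^{-1/2}\Psi$ turns (4.5) into the oscillator of [7]:

$$
-\Psi''+\Big(\rho^{2t-2}+\frac{t^2p^2-1/4}{\rho^2}\Big)\Psi=-(2t)^{2-2a}\kappa\,\Psi .
$$

We claim that, for $\operatorname{Re}A,\operatorname{Re}B>0$,

$$
\Gamma(A)\Gamma(B)\,\mathcal Z(A,B;\kappa)=\int_0^\infty\xi^{\frac{A+B}2-1}\,\psi(\xi)\,d\xi . \tag{4.6}
$$

Near zero, $\psi$ and $\xi\psi'$ are $O(\xi^{-|\operatorname{Re}p|/2-\delta})$ for any $\delta>0$. So the integral, which we call $\hat\psi(s)$, converges. Two integrations by parts give

$$
AB\,\hat\psi(s)=\hat\psi(s+1)+\kappa\,\hat\psi(s+a).
$$

This says that $\hat\psi/(\Gamma(A)\Gamma(B))$ solves (4.2).

At $\kappa=0$, $\psi$ is the Bessel function $2K_p(2\sqrt\xi)$, and $\hat\psi=\Gamma(A)\Gamma(B)$. As $s\to+\infty$ the integral concentrates at large $\xi$, where the leading form of $\psi$ does not depend on $\kappa$. Hence $\hat\psi/(\Gamma(A)\Gamma(B))\to1$ for every $\kappa$.

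The difference $\mathcal D$ between this function and $\mathcal Z$ therefore solves (4.2) and vanishes at $s=+\infty$. Iterating (4.2) gives

$$
\mathcal D(s)=\kappa\sum_{j\ge0}W(s+j)\,\mathcal D(s+j+a).
$$

For large real $s$ we have $|\kappa|\sum_j|W(s+j)|<1/2$, which forces $\mathcal D=0$ there. Analyticity gives (4.6).

The residue of (4.6) at $B=0$ says that, for $\operatorname{Re}p>0$, the coefficient of $\xi^{-p/2}$ in $\psi$ is $\Gamma(p)\mathcal Z(p,0)$. That is the spectral-determinant formula of [7]. The full identity determines $\psi$ at every point by Mellin inversion. The coordinate $\ln\xi$ of the oscillator is conjugate to $(A+B)/2$.

### 4.3. Large fugacity

Take $A,B>0$ and $\kappa\to+\infty$. Put $V=\xi+\kappa\xi^a$ and $\eta=\kappa\xi^a$. The first two derivatives of $V$ with respect to $\ln\xi$ are bounded by $V$. Olver's error bound for the Liouville–Green approximation [18] then gives, uniformly in $\kappa$ for $\eta\ge1$,

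$$
\psi=\sqrt\pi\,e^{\mathcal E}\,V^{-1/4}\exp\Big(-\int_0^\xi\sqrt V\,\frac{d\xi}\xi\Big)\big(1+O(\eta^{-1/2})\big).
$$

The normalization in (4.5) fixes

$$
\mathcal E=\int_0^\infty\big(\sqrt V-\sqrt\xi\big)\frac{d\xi}\xi
=\frac{\Gamma(1-\sigma)\Gamma(\sigma-\frac12)}{\sqrt\pi}\,\kappa^\sigma,\qquad \sigma=\frac t{2(t-1)} .
$$

At fixed $\eta$ we have $V\to\eta$, and (4.5) becomes Bessel's equation. The estimate above selects the solution:

$$
e^{-\mathcal E}\psi\longrightarrow 2\sqrt t\,K_{tp}(2t\sqrt\eta).
$$

That estimate also dominates the integrand of (4.6) for $\eta\ge1$. For $\eta\le1$, the differential equation gives the uniform bound $e^{-\mathcal E}\psi=O(\eta^{-t|p|/2-\delta})$. We may therefore take the limit inside (4.6), and find

$$
\mathcal Z(A,B;\kappa)\sim\frac1{\sqrt t}\;\frac{\Gamma(1+tA)\,\Gamma(1+tB)}{\Gamma(1+A)\,\Gamma(1+B)}\;(t^2\kappa)^{-t(A+B)/2}\;e^{\mathcal E}. \tag{4.7}
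$$

Setting $A=B=0$ on the right reproduces the g-factor $t^{-1/2}$ and the exponential term found for the uniform gas [1,5]. Each singular point multiplies this by its own power of the fugacity and its own amplitude.

## 5. Conclusion

The Jack solution of the log-sine gas requires only that its two kernels be triangular in the same grading. This extends the series of [1] to two free exponents and solves the alternating gas on a segment. The Baxter relation and the spectral determinant then appear as the $B=0$ case of (4.3) and the $B=0$ residue of (4.6).

Several limitations remain. We have treated only $t>2$. The unordered fugacities (1.2) are complex, and within the uniform gas they reach only the line (3.1) of foreign charges and twists. For a general foreign charge, the operators used here are no longer triangular. For the driven two-state system we obtained an amplitude. Its transition probability couples two alternating gases on a closed time contour and requires a further idea.
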